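\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\F{\mathbb{F}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cM{\mathcal{M}}
\def\cP{\mathcal{P}}
\def\cR{\mathcal{R}}
\def\cS{\mathcal{S}}
\def\ii{\mathrm{i}}
\def\bx{\mathbf{x}}
\def\ol{\overline}
\def\tate{\widehat{H}}
\DeclareMathOperator{\Kh}{Kh}
\DeclareMathOperator{\AKh}{AKh}
\DeclareMathOperator{\KhP}{KhP}
\DeclareMathOperator{\chr}{char}
\DeclareMathOperator{\st}{st}

\title{A Khovanov periodicity criterion for all periods and all fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Borodzik and Politarczyk obstructed odd prime power periods of a knot by decomposing its Khovanov polynomial over $\Q$ or over certain prime fields. We obtain a decomposition for every period and every field. We replace their congruence by stronger conditions, which account for all linear relations satisfied by the Lefschetz polynomial of the symmetry. The resulting criterion can exclude periods $2$, $3$ and $4$. For powers of an odd prime $p$ we also prove a Smith inequality for the Lee spectral sequence over $\F_p$, which gives a sharp upper bound for the period.
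\end{abstract}
\maketitle

\section{Overview}

\subsection{Statement of results}
Fix an integer $m\ge2$. A knot $K\subset\R^3$ is \emph{$m$-periodic} if it is carried to itself by the rotation through $2\pi/m$ about a line that misses it. We write $\lambda$ for the absolute value of the linking number of $K$ with the axis. It is coprime to $m$. For $d\mid m$, the quotient $K_d=K/\Z_d$ is a knot of winding number $\lambda$ in a solid torus.

Periodicity restricts the Alexander polynomial \cite{Mu71} and the Jones polynomial \cite{Mu88,Prz,Tra,Yok}. Politarczyk \cite{PolK,PolJ} studied the induced action on Khovanov homology, and Borodzik and Politarczyk turned it into a periodicity criterion \cite[Theorem 1.1]{BP}. They assume that $m=p^n$ for an odd prime $p$, and that the field is $\Q$, or $\F_r$ with $r$ a primitive root modulo $m$. They split the Khovanov polynomial into pieces with non-negative coefficients, and show that differences of the Euler characteristics of the pieces are invariant under $q\mapsto q^{-1}$ modulo certain binomials. Their congruence is vacuous for periods $2$ and $3$, and its $\mathfrak{sl}_N$ analogue \cite{BPY} cannot exclude periods $3$ and $4$. In characteristic $p$, equivariant Khovanov homotopy types \cite{SZ,BPS} give the Smith inequality
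\begin{equation}\label{eq:SZ}
\dim\Kh(K;\F_p)\ge\dim\AKh(K_{p^n};\F_p),
\end{equation}
where $\AKh$ is annular Khovanov homology \cite{APS}. See \cite{BLM} for a symplectic counterpart.

Our main theorem has no hypothesis on the period or on the field. We put $\KhP(K;\F)=\sum t^hq^j\dim\Kh^{h,j}(K;\F)$. Its value at $t=-1$ is $J_K(q)=(q+q^{-1})V_K(q^2)$, where $V_K$ is the Jones polynomial. The Rasmussen invariant is $s(K;\F)$, and $\ii=\sqrt{-1}$.

\begin{theorem}\label{thm:main}
Let $K$ be an $m$-periodic knot with linking number $\lambda$, and let $\F$ be a field. Put $c=1$ if $\chr\F=2$, and $c=2$ otherwise. There is a decomposition
\[\KhP(K;\F)=\sum_{a\in\Z_m}\cP_a(t,q)\]
with the following properties.
\begin{enumerate}
\item There are integers $s_\pm$ and Laurent polynomials $\cS_{aj}$ with non-negative integer coefficients such that
\[\cP_0=q^{s_-}+q^{s_+}+\sum_{j\ge1}(1+tq^{2cj})\cS_{0j},\qquad \cP_a=\sum_{j\ge1}(1+tq^{2cj})\cS_{aj}\quad(a\ne0).\]
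If $m$ is invertible in $\F$, or if $s(K;\F)=s(K;\Q)$, then $s_\pm=s(K;\F)\pm1$.
\item If $\chr\F=0$, then $\cP_{ba}=\cP_a$ for every unit $b\in\Z_m$. If $\chr\F$ is a prime $r\nmid m$, then $\cP_{ra}=\cP_a$.
\item For $d\mid m$, the polynomial $\Theta_d(q)=\sum_a\zeta^a\cP_a(-1,q)$ is the same for all primitive $d$-th roots of unity $\zeta\in\C$, and
\[q^{-d(\lambda-1)}\Theta_d=q^\lambda+q^{-\lambda}+(1-q^{2d})E_d,\]
where $E_d\in\Z[q^{\pm1}]$ and $E_d(q)\equiv E_d(q^{-1})\pmod{q^{2d}-q^{-2d}}$.
\item We have $\Theta_d=(q+q^{-1})\theta_d(q^2)$ for a Laurent polynomial $\theta_d(x)$ congruent to $1$ modulo $(1-x)(1-x^3)$. If $d$ is odd, then $\theta_d(\ii)=\pm1$.
\item If $d$ is odd, then $\prod_{x^d=-1}|\theta_d(x)|$ equals $\det K$ for odd $\lambda$, and $d\cdot\det K$ for even $\lambda$.
\end{enumerate}
\end{theorem}

Properties (1)--(3) imply \cite[Theorem 1.1]{BP}; see Section~\ref{sec:compare}. The proof identifies $\Theta_d$ with the graded Lefschetz number $\Theta_d(K)$ of the rotation of order $d$. For a prime period $p$, the congruence of \cite{BP} is a linear condition on $\Theta_p(K)$. The next result shows that no further linear condition on this polynomial can be added to ours.

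\begin{theorem}\label{thm:sharp}
Let $m\ge2$ and $\lambda\ge1$ be coprime. Consider the affine span over $\Q$ of the polynomials $\Theta_m(K)$, where $K$ runs over $m$-periodic knots with linking number $\lambda$. It consists of exactly those $\Theta_m\in\Q[q^{\pm1}]$ that satisfy the equations and congruences in \textup{(3)} and \textup{(4)} for $d=m$, with rational coefficients allowed and with $\theta_m(\ii)=\pm1$ replaced by $\theta_m(\ii)\in\Q$.
\end{theorem}

When $\chr\F$ divides $m$, we deduce the decomposition in Theorem~\ref{thm:main} formally from the rational one, so it gives no additional obstruction. An additional obstruction does exist, and it has a different form.

\begin{theorem}\label{thm:modular}
Let $K$ be $m$-periodic, where $m=p^n$ and $p$ is an odd prime. Let $\rho_j$ be the rank of the differential of bidegree $(1,4j)$ in the Lee spectral sequence of $K$ over $\F_p$. Then
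\begin{equation}\label{eq:modular}
\sum_{j\ge1}\min(2j,m-1)\,\rho_j\ \ge\ \frac{m-1}{2}\bigl(\dim\AKh(K_m;\F_p)-2\bigr).
\end{equation}
If $K$ is non-trivial, the right hand side is at least $(m-1)\max(1,\lambda-1)$. If moreover $\rho_j=0$ for $j\ge2$, then
\[\dim\Kh(K;\F_p)\ge 2+(m-1)\max(1,\lambda-1)\ge m+1.\]
All these inequalities are equalities for the torus knot $T(2,m)$.
\end{theorem}

Since $\dim\Kh(K;\F_p)=2+2\sum\rho_j$, replacing the minimum in \eqref{eq:modular} by $m-1$ recovers \eqref{eq:SZ}. When the higher differentials vanish, we gain a factor of $(m-1)/2$. The proof is algebraic and uses no homotopy types.

Three questions are left open. We do not know whether $s_\pm=s(K;\F)\pm1$ can always be arranged when $\chr\F$ divides $m$. Theorem~\ref{thm:sharp} does not address relations between the $\Theta_d$ for different $d$. We have not proved an analogue of Theorem~\ref{thm:modular} for $p=2$.

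Section~\ref{sec:equiv} computes the character of the cyclic action. The three theorems are proved in Sections~\ref{sec:proofmain}, \ref{sec:proofsharp} and~\ref{sec:proofmodular}. Section~\ref{sec:compare} compares them with earlier criteria, and Appendix~\ref{app} contains what we need about Tate cohomology.

\subsection{Examples. Periods 2, 3 and 4}\label{sec:examples}
We take $\F=\Q$. Up to mirror image, the tables of \cite{BN02} give
\begin{align*}
\KhP(9_{46})&=q^{-1}+q+(1+tq^4)(q^{-1}+t^2q^3+t^3q^5+t^5q^9),\\
\KhP(3_1)&=q+q^3+(1+tq^4)\,t^2q^5,\\
\KhP(8_{20})&=q^{-1}+q+(1+tq^4)(q^{-1}+t^{-2}q^{-5}+t^{-3}q^{-7}+t^{-5}q^{-11}).
\end{align*}
Each homology lies on two adjacent diagonals. Hence $\cS_{aj}=0$ for $j\ge2$, and $\sum_a\cS_{a1}$ is the displayed cofactor of $1+tq^4$.

\emph{The knot $9_{46}$ is not $3$-periodic.} By (2) we have $\cS_{11}=\cS_{21}$, so both vanish. Thus $\theta_3=2-x+x^2-2x^3+x^4-x^5+x^6$. Its values at the cube roots of $-1$ are $9,3,3$. Their product is $81$, while (5) allows only $9$ or $27$.

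\emph{The trefoil is not $4$-periodic.} Here $\theta_4=x\pm x^3(1-x)$, and (4) forces the plus sign. The polynomial $E_4$ is odd, so the congruence in (3) gives $E_4(\ii)=0$. Dividing the equation in (3) by $q+q^{-1}$ and setting $q=\ii$, we get $\lambda=|\theta_4(-1)|=3$. Then $E_4=q^{-7}+q^{-5}$, which violates the congruence.

\emph{The knot $8_{20}$ is not $2$-periodic.} In this example we also use the Alexander polynomial $\Delta=(t^2-t+1)^2$, to find $\lambda$. By \cite{Mu71}, $\Delta\doteq\Delta_{K_2}^2\cdot(1+t+\dots+t^{\lambda-1})$ modulo $2$. The last factor is square-free, so $\lambda=1$. Hence $E_2=\pm q^{-1}\pm q^{-5}\pm q^{-7}\pm q^{-11}$. By (3), the terms $q^{-1}$ and $q^{-7}$ have the same sign. By (4), $1-q^6$ divides $E_2$, so they have opposite signs. The Alexander polynomial alone cannot settle this case, since the $2$-periodic granny knot shares it.

\section{Equivariant Khovanov complexes and their characters}\label{sec:equiv}

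\subsection{Filtered complexes}\label{sec:filtered}
Let $D$ be an oriented diagram in $\R^2\setminus\{0\}$. A \emph{state} is a resolution of $D$ with each circle labelled by $1$ or $X$. It has a homological degree $h$ and a quantum degree $j$. A circle is \emph{essential} if it surrounds the origin, and \emph{trivial} otherwise. The annular degree $k$ is the number of essential circles labelled $1$ minus the number labelled $X$.

Let $C(D)$ be the Lee complex \cite{Lee} if $\chr\F\ne2$, and the filtered Bar-Natan complex \cite{BN05,Tur} if $\chr\F=2$. It has the states as a basis and is filtered by $j$. The associated graded complex is the Khovanov complex, and the differential preserves $j$ modulo $2c$. Signs follow the Koszul rule, where at each crossing the oriented smoothing is even and the other smoothing is odd. With this convention a rotation preserving $D$ acts on $C(D)$ by a chain map that permutes the states up to sign.

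A finite-dimensional filtered complex over a field is a direct sum of one-dimensional complexes and two-dimensional acyclic ones. We call the latter \emph{bars}. The \emph{length} of a bar is the difference of the filtration degrees of its two generators. Bars of positive length record the differentials of the spectral sequence. In $C(D)$ all lengths are multiples of $2c$.

For a knot, the homology of $C(D)$ is spanned by two canonical cycles supported on the oriented resolution. The two one-dimensional summands have $h=0$ and $j=s(K;\F)\pm1$ \cite{Lee,Ras,Tur,MTV}.

\subsection{The annular Jones polynomial}
For an oriented link $L$ in the solid torus put
\[\cA_L(Q,y)=\sum_{\bx}(-1)^{h(\bx)}Q^{j(\bx)-k(\bx)}y^{k(\bx)},\]
where $\bx$ runs over the states of a diagram. This is the graded Euler characteristic of $\AKh(L)$, and $\cA_L(Q,Q)=J_L(Q)$. We abbreviate
\begin{gather*}
T=Q^2,\qquad \delta=Q+Q^{-1},\qquad z=y+y^{-1},\qquad \kappa=z^2-\delta^2,\\
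\tau_N=y^N+y^{-N},\qquad [N]=(y^N-y^{-N})/(y-y^{-1}).
\end{gather*}
To compute $\cA_L$, replace a crossing of sign $\pm$ by $Q^{\pm1}$ times its oriented smoothing minus $Q^{\pm2}$ times the other smoothing. Then give trivial circles the value $\delta$ and essential circles the value $z$. In particular,
\begin{equation}\label{eq:skein}
T^{-1}\cA_{L_+}-T\cA_{L_-}=(Q^{-1}-Q)\cA_{L_0}.
\end{equation}

Take $N$ concentric essential circles, and join the $i$-th to the next by a band with $\nu_i\in\Z$ half twists. We call the resulting knot a \emph{chain}. The edges of each band are oppositely oriented, and positive $\nu_i$ means positive crossings. Two consecutive circles run in the same direction exactly when $\nu_i$ is odd. Write $\mathbf1$ for the untwisted band and $e$ for the band cut across, so that $e^2=\delta e$. A band with $\nu$ half twists has the value
\begin{equation}\label{eq:band}
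(Qe-T\mathbf1)^\nu=e/\delta+(-T)^\nu(\mathbf1-e/\delta).
\end{equation}
Let $\cA_N$ be the polynomial of the chain with all $\nu_i=1$, which is the closure of the braid $\sigma_1\cdots\sigma_{N-1}$. Let $\cB_N$ be the value obtained by inserting $\mathbf1-e/\delta$ in every band.

\begin{lemma}\label{lem:chains}
We have
\begin{gather*}
\cA_N=Q^{N-1}\bigl([N+1]-T[N-1]\bigr),\qquad \cB_N=-\frac{\kappa}{\delta}\Bigl(-\frac z\delta\Bigr)^{N-2}\quad(N\ge2),\\
\delta\cA_{M+N}-\cA_M\cA_N=Q^{M+N}\kappa\,[M][N].
\end{gather*}
\end{lemma}
\begin{proof}
Insert $\alpha\mathbf1+\beta e$ in every band and expand. A run of $\ell$ circles joined by untwisted bands forms one circle, which is essential exactly when $\ell$ is odd. Runs therefore have the generating function $W=(zu+\alpha\delta u^2)/(1-\alpha^2u^2)$, and chains have the generating function
\[\frac{W}{1-\beta W}=\frac{zu+\alpha\delta u^2}{1-\beta zu-\alpha(\alpha+\beta\delta)u^2}.\]
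The choices $(\alpha,\beta)=(-T,Q)$ and $(1,-1/\delta)$ give the first two formulas. By the first formula, the left hand side of the third is $Q^{M+N-2}[M][N]\bigl(-1+T(z^2-2)-T^2\bigr)$, and the last factor is $T\kappa$.
\end{proof}

\begin{proposition}\label{prop:form}
If $L$ is a knot of winding number $\lambda\ge1$, then
\[Q^{1-\lambda}\cA_L\in\tau_\lambda+(1-T)\,\Z[T^{\pm1},z],\]
and only powers of $z$ congruent to $\lambda$ modulo $2$ occur.
\end{proposition}
\begin{proof}
The number of essential circles in a resolution has the parity of $\lambda$, and $j$ is odd. This gives the last claim, and shows that $Q^{1-\lambda}\cA_L\in\Z[T^{\pm1},z]$. By \eqref{eq:skein}, crossing changes do not affect $\cA_L(1,y)$. Hence $\cA_L(1,y)=\cA_\lambda(1,y)=\tau_\lambda$.
\end{proof}

Let $\nabla_L(u_1,u_2)$ be the Conway potential function of the union of $L$ and the axis, with the variable $u_1$ on all of $L$ and $u_2$ on the axis. We use the following standard properties \cite{Har,Cim}.
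\begin{itemize}
\item $\nabla_{L_+}-\nabla_{L_-}=(u_1-u_1^{-1})\nabla_{L_0}$, and the potential function of a split link is zero.
\item If $L$ and $L'$ lie over disjoint concentric annuli, then $\nabla_{L\sqcup L'}=(u_2-u_2^{-1})\nabla_L\nabla_{L'}$. This is the connected sum formula.
\item For the closure of $\sigma_1\cdots\sigma_{N-1}$, oriented to have winding number $\pm N$, the union with the axis is $T(2,2N)$, and $\nabla_L$ is the value of $\pm[N]$ at $y=u_1^{\pm1}u_2$.
\item For a knot $L$, the function $\nabla_L$ agrees up to a signed monomial with the Alexander polynomial $\Delta_{L\cup\mathrm{axis}}(u_1^2,u_2^2)$.
\end{itemize}

\begin{proposition}\label{prop:conway}
If $L$ is a non-empty link of total winding number $\lambda\in\Z$, then $\cA_L(\ii,y)=\ii^{1-\lambda}z\,\nabla_L(\ii,\ii y)$.
\end{proposition}
\begin{proof}
Both sides satisfy the relation $F(L_+)-F(L_-)=2\ii F(L_0)$, vanish when $L$ has a split trivial circle, and are multiplicative under concentric union. Both equal $\ii^{N-1}z[N]$ on the closure of $\sigma_1\cdots\sigma_{N-1}$ with either orientation. The skein relation reduces every link in the solid torus to concentric unions of such closures and trivial circles \cite{Tu}.
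\end{proof}

\subsection{The character}
For prime powers, the next formula is a repackaging of the state sum in \cite{PolJ}. The same change of gradings appears in \cite{SZ}.

\begin{proposition}\label{prop:character}
Let $K$ be $m$-periodic, and let $g\in\Z_m$ have order $d$. Then
\[\Theta_d(K):=\sum_{h,j}(-1)^hq^j\operatorname{tr}\bigl(g\mid\Kh^{h,j}(K;\Q)\bigr)=\cA_{K_d}(q^d,q).\]
\end{proposition}
\begin{proof}
We compute the alternating trace on the Khovanov complex of a periodic diagram. Only invariant states contribute, and these are the lifts $\bx$ of the states $\ol\bx$ of the quotient diagram. An essential circle lifts to one circle, and a trivial circle lifts to $d$ circles. Hence
\begin{equation}\label{eq:lift}
h(\bx)=d\,h(\ol\bx),\qquad k(\bx)=k(\ol\bx),\qquad (j-k)(\bx)=d\,(j-k)(\ol\bx).
\end{equation}
The odd smoothings of $\bx$ are permuted in $d$-cycles, whose number has the parity of $h(\ol\bx)$. So $g\bx=(-1)^{(d-1)h(\ol\bx)}\bx$, and the total sign of the contribution of $\bx$ is $(-1)^{h(\ol\bx)}$.
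\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proofmain}

\subsection{The decomposition when $m$ is invertible}
Only the characteristic matters, so let $\F$ be the algebraic closure of a prime field. Choose a primitive $m$-th root of unity $\eta\in\F$, a generator $g$ of $\Z_m$ and a periodic diagram $D$. As a filtered complex, $C(D)$ is the direct sum of the eigenspaces $C_a=\ker(g-\eta^a)$. Let $\cP_a$ be the Poincar\'e polynomial of the homology of the associated graded complex of $C_a$.

The rotation acts freely on $K$, so it preserves both orientations. No Koszul sign arises on the oriented resolution. Hence both canonical cycles lie in $C_0$, and $C_a$ is acyclic for $a\ne0$. Splitting each $C_a$ as in Section~\ref{sec:filtered} gives (1). An automorphism of $\F$ taking $\eta$ to $\eta^b$ maps $C_a$ semilinearly onto $C_{ba}$. This gives (2).

On the span of an orbit of $\ell$ states, $g$ has characteristic polynomial $u^\ell\pm1$. This polynomial divides $u^m-1$ and does not depend on the field. So the graded dimensions of $C_a$, and with them $\cP_a(-1,q)$, are the same as in characteristic zero. There $\sum_a\zeta^a\cP_a(-1,q)$ is the Lefschetz number of a power of $g$ having the same order $d$ as $\zeta$. By Proposition~\ref{prop:character},
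\[\Theta_d=\cA_{K_d}(q^d,q).\]

\subsection{Properties (3)--(5)}
We substitute $Q=q^d$ and $y=q$. Proposition~\ref{prop:form} gives the equation in (3), with $E_d\in\Z[q^{\pm2d},q+q^{-1}]$. Every element of this ring satisfies the required congruence.

By (1) over $\Q$, the odd polynomial $\Theta_d$ is divisible by $q+q^{-1}$. So $\theta_d$ is defined, and $\theta_d(1)=1$. Recall that the Jones polynomial of any knot satisfies $V\equiv1$ modulo $(1-x)(1-x^3)$ \cite{Jo}, and $V(\ii)=\pm1$ \cite{Mk}. As $\partial_y\cA$ vanishes at $y=1$, we have $\Theta_d'(1)=d\,J_{K_d}'(1)=0$. Hence $\theta_d'(1)=0$.

Let $q$ be a primitive cube root of unity. If $3\nmid d$, then $z=\delta$, so $\theta_d(q^2)=V_{K_d}(T)=1$. If $3\mid d$, then $Q=1$ and $3\nmid\lambda$, so $\Theta_d(q)=\tau_\lambda=z$ and again $\theta_d(q^2)=1$. Next let $q=e^{\pi\ii/4}$, with $d$ odd. Then $z=\pm\delta$. Since $\cA_{K_d}$ is even or odd in $z$, we get $\theta_d(\ii)=\pm V_{K_d}(\pm\ii)=\pm1$. This proves (4).

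For (5), let $x^d=-1$ and $x\ne-1$. As $d$ is odd, there is $q$ with $q^2=x$ and $q^d=\ii$. Proposition~\ref{prop:conway} gives $|\theta_d(x)|=|\Delta_{K_d\cup\mathrm{axis}}(-1,-x)|$.

At $q=\ii$ both $z$ and $\delta$ vanish. So only resolutions with one circle contribute to $\theta_d(-1)$, and the sum of their coefficients is $V_{K_d}(-1)$. The single circle is essential for odd $\lambda$ and trivial for even $\lambda$, and $\delta/z\to\pm d$ as $q\to\ii$. Thus $|\theta_d(-1)|$ is $\det K_d$ or $d\cdot\det K_d$, respectively. Now (5) is the case $t=-1$ of Murasugi's formula \cite{Mu71}
\[\Delta_K(t)\doteq\Delta_{K_d}(t)\prod_{\zeta^d=1,\ \zeta\ne1}\Delta_{K_d\cup\mathrm{axis}}(t,\zeta).\]

\subsection{The remaining fields}
Suppose that $\chr\F$ divides $m$. It suffices to find a decomposition satisfying (1) whose pieces have the same values at $t=-1$ as the rational pieces.

Regard the monomials $t^hq^j$ of $\KhP(K;\F)$, with multiplicity, as \emph{points} of degree $h$ and height $j$. We treat each class of heights modulo $2c$ separately. A \emph{pair of level $h$} consists of points $(x,y)$ of degrees $h$ and $h+1$ with $j(x)\le j(y)$. It is \emph{strict} if $j(x)<j(y)$. A \emph{matching} is a set of disjoint pairs such that all unpaired points have degree $0$. Counting inwards from the extreme degrees shows that the number $N_h$ of pairs of level $h$ is the same in all matchings. The bars of $C(D)$ over $\F$ provide a matching whose pairs are all strict.

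By the universal coefficient theorem, $\KhP(K;\F)-\KhP(K;\Q)$ is $1+t$ times a polynomial with non-negative coefficients. So the rational decomposition provides a second matching. Its strict pairs are coloured by $\Z_m$, its unpaired points have colour $0$, and its non-strict pairs are uncoloured. Let $(x,y)$ be an uncoloured pair, of level $h$ and height $j_0$. Consider the following moves.
\begin{itemize}
\item[(a)] Given a pair $(x',y')$ of level $h$ with $j(x')<j_0<j(y')$, form the pairs $(x',y)$ and $(x,y')$.
\item[(b)] Given a point $y'$ of degree $h+1$ with $j(y')>j_0$ that lies in no pair of level $h$, exchange the roles of $y$ and $y'$.
\item[(c)] Given a point $x'$ of degree $h$ with $j(x')<j_0$ that lies in no pair of level $h$, exchange the roles of $x$ and $x'$.
\end{itemize}
All newly formed pairs are strict. Give the points involved the colour of the other pair or point used, or the colour $0$ if that was uncoloured. A colour class only gains points that cancel at $t=-1$, so its value there does not change.

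It remains to show that a move is always available. Let $Z$ consist of the points of degree $h$ and height less than $j_0$, together with the points of degree $h+1$ and height greater than $j_0$. Every strict pair of level $h$ meets $Z$, so the first matching gives $N_h\le|Z|$. If no move is available, the points of $Z$ lie in distinct pairs of level $h$, all different from $(x,y)$. Then $N_h>|Z|$, a contradiction.

After finitely many moves all pairs are strict, which gives (1). If $s(K;\F)=s(K;\Q)$, we set the two unpaired points aside at the start, and they are never moved. \qed

\section{Proof of Theorem~\ref{thm:sharp}}\label{sec:proofsharp}

In this section $Q=q^m$ and $y=q$. Every knot of winding number $\lambda$ in the solid torus lifts to an $m$-periodic knot. Let $U$ be the $\Q$-span of the differences $\cA_L-\cA_{L'}$ for knots $L,L'$ of this winding number.

The Laurent polynomials $E$ with $E(q)\equiv E(q^{-1})$ modulo $T-T^{-1}$ form the ring $\Q[T^{\pm1},z]$. Indeed, if $E(q)-E(q^{-1})=(T-T^{-1})F$, then $F$ and $E-TF$ are symmetric, so they are polynomials in $z$. Put $\cR=\Q[T^{\pm1},z^2]$, and let $\epsilon\in\{0,1\}$ be the parity of $\lambda$. Define the $\Q[T^{\pm1}]$-module
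\[\cM=\bigl\{f\in Q^{\lambda-1}(1-T)z^\epsilon\cR:\ (1-q^4)(1-q^6)\text{ divides }f\bigr\}.\]
For even $m$ let $\cM_0=\cM$. For odd $m$ let $\cM_0$ consist of those $f\in\cM$ for which $f/z$ is rational at $q^2=\ii$. The solutions of the conditions in Theorem~\ref{thm:sharp} form a translate of $\cM_0$. We have shown that $U\subset\cM_0$, and we must prove equality. Write $U'=\Q[T^{\pm1}]U$.

\begin{lemma}\label{lem:stable}
We have $(1+T^2)U'\subset U$.
\end{lemma}
\begin{proof}
The space $U$ is spanned by the differences $f=\cA_{L_+}-\cA_{L_-}$ coming from single crossing changes. View the crossing as a band, and insert a full twist of either sign. By \eqref{eq:band}, $T^{\pm2}f\in U$. Now view the crossing as a braid generator $\sigma$. It satisfies $(\sigma-Q)(\sigma+Q^3)=0$, so $\sigma^2+T^4\sigma^{-2}=T+T^3$. Therefore
\[(T+T^3)(\sigma-\sigma^{-1})=(\sigma^3-\sigma)+T^4(\sigma^{-1}-\sigma^{-3}),\]
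which shows that $T(1+T^2)f\in U$. Thus $U$ is stable under $T^{\pm2}$ and $T(1+T^2)$, and the claim follows.
\end{proof}

\begin{lemma}\label{lem:generate}
We have $U'=\cM$.
\end{lemma}
\begin{proof}
Take a chain of $M+N$ circles with $\nu_M=\nu$ and all other $\nu_i=1$. Its winding number is $M+N$ for odd $\nu$, and $|M-N|$ for even $\nu$. By \eqref{eq:band}, its polynomial is
\[\cA_M\cA_N/\delta+(-T)^{\nu-1}(\cA_{M+N}-\cA_M\cA_N/\delta).\]
Compare $\nu$ with $\nu+2$, using Lemma~\ref{lem:chains} and $(T^2-1)/\delta=Q(T-1)$. We find that $U'$ contains $Q^{\lambda-1}(1-T)\kappa[M][N]$ whenever $M,N\ge1$ and $M\pm N=\lambda$. Up to sign, these products $[M][N]$ are the quotients $(\tau_\ell-\tau_\lambda)/(y-y^{-1})^2$ with $\ell\ge0$, $\ell\ne\lambda$ and $\ell\equiv\lambda\pmod2$. Since $\tau_{\ell+2}-\tau_\ell=(y-y^{-1})^2[\ell+1]$, they span $z^\epsilon\Q[z^2]$. Hence
\[Q^{\lambda-1}(1-T)z^\epsilon\kappa\cR\subset U'.\]

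As $\cR=\Q[T^{\pm1}]+\kappa\cR$, it remains to treat elements $Q^{\lambda-1}(1-T)z^\epsilon F(T)$ of $\cM$. By the divisibility condition, $F$ is divisible by $(1-T)(1+T)^{1-\epsilon}$, and also by $1+T+T^2$ if $3\nmid m$. Let $\mathcal I\subset\Q[T^{\pm1}]$ be the ideal of all $F$ for which $Q^{\lambda-1}(1-T)z^\epsilon F\in U'$.

Tying a local trefoil multiplies $\cA_L$ by $1-(1-T)(1-T^3)$. So $(1-T)(1-T^3)\cA_\lambda\in U$. Setting $z=\delta$ turns $\cA_\lambda$ into $\delta$, so $\cA_\lambda\equiv z^\epsilon\delta^{1-\epsilon}$ modulo $Q^{\lambda-1}z^\epsilon\kappa\cR$. Therefore $(1-T^3)(1+T)^{1-\epsilon}\in\mathcal I$. This finishes the proof if $3\nmid m$.

Suppose that $3\mid m$. The element $T+T^{-1}=\tau_{2m}$ is a polynomial in $z^2$, and as such it is congruent to $T^m+T^{-m}$ modulo $\kappa\cR$. So $\mathcal I$ contains $T^m+T^{-m}-T-T^{-1}$, which is coprime to $1+T+T^2$. Hence $(1-T)(1+T)^{1-\epsilon}\in\mathcal I$.
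\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Put $x=q^2$ and $B=\Q[x^{\pm1}]/(1+T^2)$, and define $\pi\colon\cM\to B$ by $\pi(f)=f/z$. The polynomial $1+T^2$ is coprime to $(1-T)(1-q^4)(1-q^6)$, and $1+T^{\pm2}\equiv2$ modulo $T-T^{-1}$. So division by $1+T^2$ preserves the conditions defining $\cM$, and $\ker\pi=(1+T^2)\cM$. By the two lemmas, $\ker\pi\subset U$. It is thus enough to prove that $\pi(U)=\pi(\cM_0)$.

Let $N=\lambda+2+2\ell$ with $\ell\ge0$. Form a chain of $N$ circles with all $\nu_i\in\{0,1\}$, in which $\ell+1$ consecutive circles run against the others. Its winding number is $\lambda$. The reversed block can be placed at an end or in the interior, so $\sum\nu_i$ can be $N-2$ or $N-3$. Take the difference between $\nu_i+2$ and $\nu_i$ successively in all the bands. By \eqref{eq:band} and Lemma~\ref{lem:chains}, $U$ contains
\[(-T)^{\sum\nu_i}(T^2-1)^{N-1}\cB_N=\pm T^{\sum\nu_i}\bigl(Q(1-T)\bigr)^{N-1}z^{N-2}\kappa.\]
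In $B$, the subring $\Q[T]$ is a field with basis $1,T$. Hence $\pi(U)$ contains $(Qz)^{\lambda-1}\kappa\,\Q[T,z^2]$. The factor $(Qz)^{\lambda-1}$ is a unit of $B$. The functions $T$ and $z^2$ separate the roots of $1+x^{2m}$, which are simple, so they generate $B$. We conclude that $\kappa B\subset\pi(U)$.

In $B$ we have $\kappa=x+x^{-1}$. For even $m$ this is a unit, and we are done. For odd $m$ we have $B/\kappa B=\Q(\ii)$, and the image of $\cM_0$ lies in $\Q$. Tying a trefoil in the quotient changes the sign of $\theta_m(\ii)=\pm1$, so the image of $U$ is all of $\Q$.
\end{proof}

\section{Proof of Theorem~\ref{thm:modular}}\label{sec:proofmodular}

Now $\F=\F_p$ with $p$ odd, and all diagrams are knot diagrams with at least one crossing. The terms of the Lee differential change $(j,k)$ by $(0,0)$, $(0,-2)$, $(4,2)$ or $(4,0)$. Those of the first kind form the annular differential. For an integer $w\ge1$ put $j_w=w(j-k)+k$. The four kinds of terms raise $j_w$ by
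\begin{equation}\label{eq:jumps}
0,\qquad 2w-2,\qquad 2w+2,\qquad 4w.
\end{equation}
So $j_w$ filters $C(D)$. Up to scale, this is one of the filtrations of Grigsby, Licata and Wehrli \cite{GLW2}. For an interval $I\subset\Z$, let $C(D)^w_I$ be the subquotient spanned by the states with $j_w\in I$.

\begin{theorem}\label{thm:local}
Let $D$ be a $p$-periodic diagram with quotient $\ol D$. For all $w$ and $I$,
\[\dim H\bigl(C(D)^w_I\bigr)\ge\dim H\bigl(C(\ol D)^{pw}_I\bigr).\]
\end{theorem}

To prove this, we exhibit the Lee complex as a summand of a tensor product over the crossings. For a periodic diagram this product is a $p$-th tensor power, whose Tate cohomology is known. The use of tensor powers to prove localization theorems is familiar from \cite{LT}.

\subsection{A tensor product model}
Let $A=\F[X]/(X^2-1)$, with multiplication $\mu$. With exponents in $\Z/2$, put
\[\Delta_0(X^a)=\frac12\sum_{b+b'=a}X^b\otimes X^{b'}.\]
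Lee's comultiplication is the twist $(2X\otimes1)\Delta_0$. Twisting does not change the complex of a diagram \cite{Kh,INY}. We need the isomorphism explicitly, in terms of a twisting weight in the sense of \cite{INY}.

Colour the regions of $D$ in checkerboard fashion, with the unbounded region white. Each resolution inherits a colouring. Call a crossing \emph{white} if its $1$-smoothing joins its two white corners, and choose an adjacent edge for each white crossing. For a circle $Z$ of a resolution $v$, count the white crossings that are $1$-smoothed in $v$ and whose chosen edge lies on $Z$. Add $1$ if the region just inside $Z$ is white. Call the result $\xi_v(Z)$.

\begin{lemma}\label{lem:weight}
Along an edge of the cube of resolutions, $\xi$ does not change on the circles that are not involved. The sum of its values is unchanged by a merge, and increases by $1$ under a split.
\end{lemma}
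\begin{proof}
The first claim is clear. Passing from a circle to the region just inside it is a bijection onto the bounded regions. Suppose that the saddle joins black corners. A merge unites two different black regions, while a split leaves the number of black regions unchanged. So the number of white regions changes by $0$ or $1$, respectively. If the saddle joins white corners, the number of white regions changes by $-1$ or $0$, respectively, and the crossing itself adds $1$.
\end{proof}

It follows that multiplication by $\prod_Z(2X_Z)^{\xi_v(Z)}$ at each resolution $v$ is an isomorphism from the cube complex of $(A,\mu,\Delta_0)$ to $C(D)$. Here $X_Z$ denotes $X$ in the tensor factor of $Z$.

Each smoothing of a crossing consists of two arcs. Assign a copy of $A$ to each arc, and assign to the crossing the complex
\[A\otimes A\xrightarrow{\ \Delta_0\mu\ }A\otimes A\]
going from the $0$-smoothing to the $1$-smoothing, with the oriented smoothing in degree $0$. Let $Y(D)$ be the tensor product of these complexes over $\F$. It has a basis of \emph{monomials}, which are resolutions with a power of $X$ on each arc. An edge of $D$ defines a chain involution of $Y(D)$, namely multiplication by $X$ at both of its ends. These involutions give an action of $\Gamma=(\Z/2)^{\{\text{edges}\}}$, which permutes the monomials.

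For a monomial $\bx$ with resolution $v$, let $\st(\bx)$ be the state on $v$ that labels each circle $Z$ by $X^{\xi_v(Z)}$ times the product of the labels of its arcs. The map $\st$ is surjective and $\Gamma$-invariant. Put $j_w(\bx)=j_w(\st(\bx))$.

\begin{lemma}\label{lem:model}
The function $j_w$ filters $Y(D)$, and $\bigl(Y(D)^w_I\bigr)^\Gamma\cong C(D)^w_I$.
\end{lemma}
\begin{proof}
Suppose that $\bx'$ occurs in the differential of $\bx$. The map $\Delta_0\mu$ preserves the product of the labels. By Lemma~\ref{lem:weight}, $\st(\bx')$ and $\st(\bx)$ agree on the circles that are not involved. The product of their remaining labels is preserved by a merge, and is multiplied by $X$ under a split. This says exactly that $\st(\bx')$ occurs in the Lee differential of $\st(\bx)$. So $j_w(\bx')\ge j_w(\bx)$.

The idempotents $\varepsilon_\pm=(1\pm X)/2$ form a basis of $A$, and $\Delta_0(\varepsilon_\pm)=\varepsilon_\pm\otimes\varepsilon_\pm$. The space $Y(D)^\Gamma$ is spanned by the labellings of the arcs by $\varepsilon_\pm$ that are constant along every circle. This identifies $Y(D)^\Gamma$ with the cube complex of $(A,\mu,\Delta_0)$, and hence with $C(D)$. Under this identification, the $\Gamma$-average of a monomial $\bx$ is a non-zero multiple of $\st(\bx)$. So the filtrations correspond. Finally, taking $\Gamma$-invariants is exact, because $p$ is odd.
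\end{proof}

\subsection{Localization}
\begin{proof}[Proof of Theorem~\ref{thm:local}]
Let $G=\Z_p$. Pull back the colouring and the chosen edges from $\ol D$. A choice of one lift of each crossing identifies $Y(D)$ with $Y(\ol D)^{\otimes p}$, where $G$ permutes the factors cyclically. Write $\Gamma$ and $\ol\Gamma$ for the groups associated with $D$ and $\ol D$. Both $\Gamma$ and $\ol\Gamma{}^p$ act on $Y(D)$, and $G$ permutes the standard generators of each group freely. The $G$-fixed subgroups of the two groups act in the same way, namely by the diagonal action of $\ol\Gamma$.

Consider the subquotients
\[W=Y(D)^w_I,\qquad W'=\bigl(Y(\ol D)^{pw}_I\bigr)^{\otimes p}\]
of $Y(D)$. They are spanned by sets of monomials $S$ and $S'$. The monomials fixed by $G$ are those of the form $\ol\bx^{\otimes p}$. Each circle of a lifted resolution covers its image with odd degree, so $\st(\ol\bx^{\otimes p})$ is the lift of $\st(\ol\bx)$. By \eqref{eq:lift}, $j_w(\ol\bx^{\otimes p})=j_{pw}(\ol\bx)$. Thus $S$ and $S'$ contain the same fixed monomials.

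Write $S=S_1\setminus S_2$ and $S'=S_1'\setminus S_2'$, where $S_2\subset S_1$ and $S_2'\subset S_1'$ are $(G\times\ol\Gamma)$-invariant sets of monomials spanning subcomplexes of $Y(D)$. Then $S\cap S_1'$ spans a subcomplex of $W$, and this subcomplex has a quotient $W''$ spanned by $S\cap S'$. No fixed monomial is discarded in either step, so the discarded complexes consist of free $\F[G]$-modules. Their $\ol\Gamma$-invariants are direct summands, and so have zero Tate cohomology. The same complex $W''$ arises in the same way from $W'$. Hence $\tate(W^{\ol\Gamma})\cong\tate(W'^{\ol\Gamma})$.

Applying Lemma~\ref{lem:tate}(c) to each side, we get
\[\tate\bigl(W^\Gamma\bigr)\cong\tate\bigl(W'^{\,\ol\Gamma{}^p}\bigr).\]
By Lemma~\ref{lem:model}, these two complexes are $C(D)^w_I$ and $\bigl(C(\ol D)^{pw}_I\bigr)^{\otimes p}$. Parts (a) and (b) of Lemma~\ref{lem:tate} finish the proof.
\end{proof}

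\begin{proof}[Proof of Theorem~\ref{thm:modular}]
Applying Theorem~\ref{thm:local} $n$ times gives
\[\dim H\bigl(C(D)^1_I\bigr)\ge\dim H\bigl(C(D/\Z_m)^m_I\bigr).\]
Sum over all intervals $I$ of $N=2m-2$ consecutive integers. On the left, each of the two one-dimensional summands of $C(D)$ contributes $N$. A bar of length $\ell$ contributes the number of intervals that contain exactly one of its ends, which is $2\min(\ell,N)$. On the right, \eqref{eq:jumps} shows that only the annular differential survives in each subquotient. Therefore
\[2N+2\sum_j\min(4j,N)\rho_j\ge N\dim\AKh(K_m;\F_p),\]
which is \eqref{eq:modular}.

The dimension of $\AKh(K_m;\F_p)$ is at least that of $\AKh(K_m;\C)$. By \cite{GLW1}, the latter is a representation of $\mathfrak{sl}_2$, with weight grading $k$, and the action preserves $h$. Since $\cA_{K_m}(1,y)=[\lambda+1]-[\lambda-1]$, its dimension is even and at least $2\lambda$. Suppose that the dimension is $2$. Then $\lambda=1$, the top annular degree is $1$, and the homology in that degree is one-dimensional. Xie and Zhang \cite[Theorem 1.3]{XZ} proved that a link whose rational annular homology has top degree $\ell$, and has rank one there, is the closure of an $\ell$-braid. So $K_m$ is the core of the solid torus, and $K$ is trivial. This proves the bound for non-trivial $K$.

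The next assertion follows from $\dim\Kh(K;\F_p)=2+2\sum\rho_j$. For $T(2,m)$ we have $\lambda=2$, $\rho_1=(m-1)/2$ and $\rho_j=0$ for $j\ge2$, so equality holds throughout.
\end{proof}

\section{Theorem~\ref{thm:main} and earlier periodicity criteria}\label{sec:compare}

\subsection{The criterion of Borodzik and Politarczyk}
Assume the hypotheses of \cite[Theorem 1.1]{BP}. By (2), $\cP_a$ depends only on the order $p^k$ of $a$. Denote it by $\cP_{(k)}$. Then
\[\KhP(K;\F)=\cP_{(0)}+\sum_{k=1}^n(p^k-p^{k-1})\cP_{(k)}.\]
By (1), the pieces have the form required in \cite{BP}. The bound on $j$ in terms of the width stated there follows from non-negativity.

Put $\cP_{(n+1)}=0$ and $D_k=(\cP_{(k)}-\cP_{(k+1)})(-1,q)$. The remaining assertion of \cite{BP} is that $D_k(q)\equiv D_k(q^{-1})$ modulo $q^{p^{n-k}}-q^{-p^{n-k}}$. Summing roots of unity over the subgroups of $\Z_m$ gives $\Theta_{p^{n-k}}=\sum_{\ell\le k}p^\ell D_\ell$. So $D_0=\Theta_m$, and $p^kD_k=\Theta_{p^{n-k}}-\Theta_{p^{n-k+1}}$ for $k\ge1$. The equation in (3) now yields
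\begin{align*}
D_0&\equiv q^{m(\lambda-1)}(q^\lambda+q^{-\lambda})\pmod{q^m-q^{-m}},\\
D_k&\equiv0\pmod{q^{p^{n-k}}-q^{-p^{n-k}}}\qquad(k\ge1).
\end{align*}
Thus the residues that \cite{BP} show to be symmetric are completely determined by $\lambda$. The congruence for $E_d$ and properties (4) and (5) are further restrictions.

\subsection{Jones polynomial criteria and large periods}
For a prime period $p$ we have $\Theta_p\equiv J_K\pmod p$. So (3) implies that $q^{-p(\lambda-1)}J_K$ is symmetric modulo $(p,q^{2p}-q^{-2p})$. Congruences of this type are due to Yokota \cite{Yok}, and (3) can be viewed as an integral refinement of them.

A knot with symmetric Jones polynomial passes the criterion of \cite{BP} for every $p^n$, with $\cP_{(0)}=\KhP$. In contrast, $\sum_j2j\rho_j$ is bounded independently of $p$. Hence Theorem~\ref{thm:modular} leaves only finitely many odd prime powers for each non-trivial knot. For the figure-eight knot it gives $p^n\le5$.

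\appendix
\section{Review of Tate cohomology}\label{app}

Let $G=\Z_p$ with $p$ an odd prime. All complexes below are finite-dimensional over $\F_p$. For a complex $W$ of $G$-modules, $\tate(W)$ denotes its Tate hypercohomology in degree zero. Tate hypercohomology is invariant under quasi-isomorphisms, has long exact sequences, and vanishes on complexes of projective modules. For a single module it is, in each degree, a subquotient of that module. For the trivial module it is one-dimensional in each degree. See \cite{Br}.

\begin{lemma}\label{lem:tate}\leavevmode
\begin{itemize}
\item[(a)] For a complex $W$ of $G$-modules, $\dim\tate(W)\le\dim H(W)$.
\item[(b)] For a complex $W$ of vector spaces, $\dim\tate(W^{\otimes p})=\dim H(W)$.
\item[(c)] Let $\Gamma=(\Z/2)^E$ for a finite free $G$-set $E$. If $W$ is a complex of $(\Gamma\rtimes G)$-modules, then $\tate(W^\Gamma)\cong\tate(W^{\Gamma^G})$.
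\end{itemize}
\end{lemma}
\begin{proof}
Part (a) follows by filtering $W$ by its truncations.

For (b), a quasi-isomorphism $H(W)\to W$ induces an equivariant quasi-isomorphism of the $p$-th tensor powers. A homogeneous basis of $H(W)$ splits $H(W)^{\otimes p}$ into free modules and $\dim H(W)$ trivial modules.

For (c), decompose $W^{\Gamma^G}$ according to the characters $\chi$ of $\Gamma$ that are trivial on $\Gamma^G$. If such a $\chi$ is fixed by $G$, then each standard generator $\gamma$ satisfies $\chi(\gamma)=\chi(\gamma)^p=\chi\bigl(\prod_{g\in G}g\gamma\bigr)=1$. So $G$ permutes the non-trivial characters freely, and their summands together form a complex of free modules.
\end{proof}

\end{document}
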